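\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Uniform upper bounds on the dimension of Bernoulli convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
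\maketitle

\begin{abstract}
Garsia proved that the Bernoulli convolution $\mu_\lambda$ has dimension less than one when $1/\lambda$ is a Pisot number. We show that this drop is uniform: for every $\eps>0$ there is $c>0$ such that $\dim_H\mu_\lambda\le 1-c$ for all Pisot numbers $1/\lambda\le 2-\eps$. This proves, in a stronger form, a conjecture of Kleptsyn, Pollicott and Vytnova. It comes from a gap between Garsia entropy and logarithmic Mahler measure for non-reciprocal algebraic numbers, which does not depend on the degree. We also prove a Boyd--Lawton limit formula for Garsia entropy. As a consequence, the dimensions of the Bernoulli convolutions with non-reciprocal algebraic parameter form a set with countable closure.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is about the size of the dimension drop of self-similar measures at algebraic parameters of large degree. The classical case comes first.

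\subsection{Bernoulli convolutions}

For $\frac12<\lambda<1$, let $\mu_\lambda$ be the law of $\sum_{k\ge0}\pm\lambda^k$, where the signs are independent and fair. We write $\dim_H\mu_\lambda$ for its Hausdorff dimension and $D_2(\mu_\lambda)\le\dim_H\mu_\lambda$ for its correlation dimension. Varj\'u~\cite{V} proved that $\dim_H\mu_\lambda=1$ for transcendental $\lambda$, so only algebraic parameters are in question.

\begin{definition}
A non-zero algebraic number $\lambda$ is \emph{non-reciprocal} if $1/\lambda$ is not one of its conjugates. A \emph{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates have modulus less than one.
\end{definition}

A non-reciprocal number has no conjugate on the unit circle. The only reciprocal Pisot numbers are roots of $x^2-ax+1$ with $a\ge3$. In particular, every Pisot number in $(1,2)$ is non-reciprocal.

When $1/\lambda$ is a Pisot number, Erd\H os~\cite{E} showed that the Fourier transform $\widehat\mu_\lambda$ does not tend to zero, and Garsia~\cite{G} showed that $\dim_H\mu_\lambda<1$. Other exceptional parameters were found only recently: singularity was proved for the two quartic Salem numbers in $(1,2)$ and for one number of degree $31$ in~\cite{OAI}, and dimension drop for these two Salem numbers in~\cite{CFMZ}. In the other direction, Kleptsyn, Pollicott and Vytnova~\cite{KPV} proved that $D_2(\mu_\lambda)\ge0.96399$ for all $\lambda$, and Feng and Feng~\cite{FF} that $\dim_H\mu_\lambda\ge0.9804085$.

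These lower bounds are uniform, whereas the upper bounds treat one parameter at a time. The Pisot numbers have infinitely many accumulation points in $(1,2)$, see~\cite{A}. Along a sequence of distinct Pisot numbers converging to one of them, the degree tends to infinity and some conjugates approach the unit circle. The estimates of Erd\H os and Garsia then degenerate. Nevertheless, on the evidence of their computations, the authors of~\cite{KPV} conjectured that the golden and tribonacci numbers are limits of sequences of Pisot numbers along which the correlation dimension stays away from one.

Our first result shows that this happens for every sequence of Pisot numbers with limit less than $2$, and for the Hausdorff dimension as well.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item For every $\eps>0$ there is $c>0$ such that, whenever $1/\lambda\le2-\eps$ is a Pisot number,
\[
D_2(\mu_\lambda)\le\dim_H\mu_\lambda\le1-c .
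\]
\item The constant can be chosen so that also $\limsup_{t\to\infty}|\widehat\mu_\lambda(t)|\ge c$ for these $\lambda$.
\item For a sequence of Pisot numbers $\beta_j\in(1,2)$, we have $\dim_H\mu_{1/\beta_j}\to1$ if and only if $\beta_j\to2$.
\end{enumerate}
\end{theorem}

Along the natural sequences the Hausdorff dimension even converges.

\begin{corollary}\label{c:kpv}
Let $\beta_n$ be the largest real root of
\[
x^n(x^2-x-1)+1,\qquad\text{respectively of}\qquad x^n(x^3-x^2-x-1)+x+1 .
\]
For large $n$ these are Pisot numbers, and they converge to the golden, respectively the tribonacci, number. In both cases $\dim_H\mu_{1/\beta_n}$ converges, and
\[
\limsup_{n\to\infty}D_2(\mu_{1/\beta_n})\le\lim_{n\to\infty}\dim_H\mu_{1/\beta_n}<1 .
\]
\end{corollary}

Passing to a subsequence on which $D_2$ converges, we obtain the conjecture of~\cite{KPV}. The next result goes beyond Pisot numbers.

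\begin{theorem}\label{t:spectrum}
\begin{enumerate}
\item The set of values of $\dim_H\mu_\lambda$ at non-reciprocal algebraic $\lambda\in(\frac12,1)$ has countable closure.
\item If non-reciprocal parameters with $\dim_H\mu_\lambda<1$ accumulate at a point of $(\frac12,1)$, then this point is algebraic.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine which parameters have a dimension drop. Our results say nothing about Salem numbers, and they do not decide whether $\dim_H\mu_\lambda=1$ for all $\lambda$ near $1$. The constant $c$ is obtained by compactness, and we give no numerical value for it.
\end{remark}

\subsection{Iterated function schemes with integer digits}

Let $\nu$ be a finitely supported probability measure on $\Z$ which is not a point mass. After an affine change we may assume, and always do, that the differences of points of $\supp\nu$ generate $\Z$. Let $\xi_0,\xi_1,\dots$ be independent with law $\nu$, and put
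\[
e(t)=e^{2\pi it},\qquad \varphi(t)=\E\,e(t\xi_0).
\]
Then $|\varphi(t)|<1$ for $t\notin\Z$, and $\varphi$ has finitely many zeros modulo $1$. For $0<\lambda<1$ we denote by $\mu_{\lambda,\nu}$ the law of $\sum_{i\ge0}\xi_i\lambda^i$. If $\nu$ is uniform on $\{0,1\}$, this is an affine image of $\mu_\lambda$.

\begin{definition}
Let $\lambda\ne0$ be algebraic, with minimal polynomial $a\prod_\alpha(x-\alpha)$ over $\Z$. Its \emph{Garsia entropy} and its \emph{Mahler measure} are
\[
h_\nu(\lambda)=\lim_{n\to\infty}\frac1nH\Big(\sum_{i=0}^{n-1}\xi_i\lambda^i\Big),
\qquad
M(\lambda)=|a|\prod_\alpha\max(1,|\alpha|).
\]
Here $H$ is Shannon entropy, with natural logarithms.
\end{definition}

Both quantities are unchanged when $\lambda$ is replaced by $1/\lambda$, and $h_\nu(\lambda)\le\log M(\lambda)$. For the uniform law on $\{0,1\}$, Breuillard and Varj\'u~\cite{BV} proved that the inequality is strict if $M(\lambda)<2$ and $\lambda$ has no conjugate on the unit circle. Their result concerns a fixed $\lambda$. The following theorem, on which Theorem~\ref{t:main} rests, makes it uniform over non-reciprocal numbers of all degrees.

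\begin{theorem}\label{t:gap}
\begin{enumerate}
\item For every $B<2$ there is $c=c(\nu,B)>0$ such that
\begin{equation}\label{eq:gap}
h_\nu(\lambda)\le\log M(\lambda)-c
\end{equation}
for all non-reciprocal algebraic numbers $\lambda$ with $M(\lambda)\le B$.
\item If $\varphi$ has no real zero, then \eqref{eq:gap} holds for all non-reciprocal algebraic numbers, with $c=c(\nu)>0$.
\end{enumerate}
\end{theorem}

The threshold $2$ is sharp: for the uniform law on $\{0,1\}$ we have $h_\nu(\frac12)=\log 2=\log M(\frac12)$.

\begin{example}
For a biased law on $\{0,1\}$ we have $|\varphi|\ge|\nu(0)-\nu(1)|>0$. The function $\varphi$ has no zero for the $\{0,1,3\}$-system either, where $\nu$ is uniform on these three digits. Indeed, if $|z|=1$ and $1+z+z^3=0$, then $1,z,z^3$ are the three distinct cube roots of unity, which is absurd.
\end{example}

\begin{corollary}\label{c:013}
If $\varphi$ has no real zero, then there is $c>0$ such that $\dim_H\mu_{1/\beta,\nu}\le1-c$ for every Pisot number $\beta$.
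\end{corollary}

\subsection{Approach to upper bounds for Hausdorff dimension}

The argument has two steps.
\begin{enumerate}
\item[Step 1:] Show that one suitable test sequence forces an entropy gap, with no dependence on the degree.
\item[Step 2:] Find test sequences of uniform quality, by passing to a limit in which the minimal polynomial becomes a polynomial in several variables.
\end{enumerate}

\begin{notation}
We identify a summable sequence $(f_\bn)_{\bn\in\Z^k}$ with the function $f=\sum f_\bn\bx^\bn$ on the torus $|x_1|=\dots=|x_k|=1$. Thus products of functions are convolutions of sequences. We put $f^*(\bx)=f(x_1^{-1},\dots,x_k^{-1})$ and, for $\ba\in\Z^k$,
\[
f^{[\ba]}(x)=f(x^{a_1},\dots,x^{a_k}),\qquad\text{so that}\qquad
f^{[\ba]}_n=\sum_{\ba\cdot\bn=n}f_\bn .
\]
The \emph{length} of $f$ is $\|f\|_1=\sum|f_\bn|$. On $\Z^k$ we use the maximum norm $|\bn|$. Divisibility and coprimality refer to the unique factorisation domain $\Z[\bx^{\pm1}]$.
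\end{notation}

\subsubsection{Test sequences}

\begin{definition}
Let $P\in\Z[x]$ be the minimal polynomial of $\lambda$. A \emph{test sequence} for $\lambda$ is a real summable sequence $y=(y_n)_{n\in\Z}$ with $Py\in\Z[x^{\pm1}]$. We put
\[
W(y)=\prod_{n\in\Z}|\varphi(y_n)|,\qquad
\sigma(y)=\max_{n\in\Z}\big(1-|\varphi(y_n)|^2\big).
\]
\end{definition}

Modulo $1$, test sequences are homoclinic points of the group automorphism defined by $P$, see~\cite{LSV}. For Pisot numbers, $W(y)$ is the infinite product in Erd\H os's argument.

\begin{theorem}\label{t:certificate}
For every non-zero algebraic number $\lambda$ and every test sequence $y$ for $\lambda$,
\[
h_\nu(\lambda)\le\log M(\lambda)-\tfrac12\,W(y)^4\,\sigma(y).
\]
\end{theorem}

\subsubsection{Families of parameters}

A sequence $\ba_j\in\Z^k$ is \emph{generic} if, for each $\bn\in\Z^k\setminus\{0\}$, we have $\ba_j\cdot\bn\ne0$ for all large $j$. Equivalently, the map $\bn\mapsto\ba_j\cdot\bn$ is eventually injective on any given finite set.

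\begin{definition}
Let $\lambda_j$ be non-zero algebraic numbers with minimal polynomials $P_j$, and let $F\in\Z[x_1^{\pm1},\dots,x_k^{\pm1}]$ be coprime to $F^*$. We call $(\lambda_j)$ a \emph{family with limit polynomial} $F$ if there is a generic sequence $\ba_j$ such that
\[
F^{[\ba_j]}=C_jP_j ,
\]
where $C_j$ is $\pm1$ times a power of $x$ times a product of cyclotomic polynomials.
\end{definition}

Such an $F$ has at least two terms, since $F^{[\ba_j]}(\lambda_j)=0$. In Section~\ref{s:families} we show that every sequence of non-reciprocal numbers of bounded Mahler measure has a subsequence which is a family. We write $M(F)$ for the exponential of the mean of $\log|F|$ over the torus. It is the limit of $M(\lambda_j)$, by Lawton's theorem.

\begin{theorem}\label{t:finding}
Let $(\lambda_j)$ be a family with limit polynomial $F$. Assume that $M(F)<2$, or that $\varphi$ has no real zero. Then there are test sequences $y^{(j)}$ for $\lambda_j$ such that
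\[
\liminf_{j\to\infty}W(y^{(j)})>0,\qquad\liminf_{j\to\infty}\sigma(y^{(j)})>0 .
\]
\end{theorem}

The difficulty is that a single term of $y$ at a zero of $\varphi$ makes $W(y)$ vanish. For Bernoulli convolutions this happens when a term is a half-integer, and at $\lambda=\frac12$ it cannot be avoided.

Our last result is the counterpart for entropy of the Boyd--Lawton formula. Let $\xi_\bi$, $\bi\in\Z^k$, be independent with law $\nu$, and put
\[
H_t(F)=H\Big(\sum_{\bi\in\{1,\dots,t\}^k}\xi_\bi\,\bx^\bi \bmod F\Big).
\]

\begin{theorem}\label{t:limit}
Let $(\lambda_j)$ be a family with limit polynomial $F$ in $k$ variables. Then $h_\nu(\lambda_j)$ converges to a number $h_\nu(F)$ which depends only on $F$ and $\nu$. Moreover, there is $C=C(F,\nu)$ such that for all $t\ge1$
\[
\frac{H_t(F)}{t^k}-\frac Ct\le h_\nu(F)\le\frac{H_t(F)}{t^k}.
\]
\end{theorem}

\section{Entropy and Mahler measure}\label{s:prelim}

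This section lists the results that we use from the literature.

\subsection{Entropy and dimension}

For algebraic $\lambda\in(0,1)$, Hochman's theorem~\cite{H}, in the form given in~\cite[\S3.4]{BV}, says that
\begin{equation}\label{eq:hochman}
\dim_H\mu_{\lambda,\nu}=\min\Big\{1,\frac{h_\nu(\lambda)}{\log(1/\lambda)}\Big\}.
\end{equation}
See~\cite{KK} for arbitrary self-similar measures on the line. For the uniform law on $\{0,1\}$ we also need two further facts.
\begin{enumerate}
\item[(a)] For every $h<\log2$, the algebraic numbers with $h_\nu(\lambda)<h$ have bounded Mahler measure. This is deduced from~\cite{BV} in~\cite{V}.
\item[(b)] $\dim_H\mu_\lambda\to1$ as $\lambda\to1$, and as $\lambda\to\frac12$. See~\cite{KPV}; the second limit also follows from the lower semicontinuity of $D_2$.
\end{enumerate}

We use Shearer's inequality~\cite{CGFS} in the following form. Let $f$ be a monotone submodular set function with $f(\varnothing)=0$. If each point of a finite set $I$ lies in exactly $r$ of the subsets $I_s\subset I$, then $rf(I)\le\sum_sf(I_s)$. This applies to the joint entropy of the variables indexed by a set, also conditionally on another variable. It applies as well to the entropy of their sum when they are independent~\cite{KV,Ma}.

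The next count goes back to Garsia; see also~\cite{BV}.

\begin{lemma}\label{l:count}
Let $\lambda$ be algebraic of degree $d$, and let $D\subset\Z$ be finite. The sums $\sum_{i<n}d_i\lambda^i$ with $d_i\in D$ take $O(n^dM(\lambda)^n)$ values.
\end{lemma}

\begin{proof}
Let $a$ be the leading coefficient of the minimal polynomial, and let $\Lambda_n=\sum_{i<n}\Z\lambda^i$. For $n\ge d$ we have $a\lambda^n\in\Lambda_n$, so $[\Lambda_n:\Lambda_d]\le|a|^n$. At the conjugate $\alpha$ of $\lambda$, the sums are $O(n\max(1,|\alpha|)^n)$. The Minkowski embedding maps $\Lambda_d$ onto a lattice. Hence each coset of $\Lambda_d$ contains $O(n^d\prod_\alpha\max(1,|\alpha|)^n)$ of the sums.
\end{proof}

\subsection{Polynomials in several variables}

\begin{theorem}[Lawton~\cite{L}]\label{t:lawton}
If $F$ is a non-zero Laurent polynomial and $(\ba_j)$ is generic, then $M(F^{[\ba_j]})\to M(F)$.
\end{theorem}

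\begin{theorem}[Smyth, see~\cite{S2}]\label{t:vertex}
If $\be$ is a vertex of the Newton polytope of a Laurent polynomial $F$, then $|F_\be|\le M(F)$.
\end{theorem}

\begin{theorem}[Bombieri and Zannier, see {\cite[Theorem~4.1]{BMZ}}]\label{t:BZ}
Let $F$ and $G$ be coprime Laurent polynomials in $k$ variables with integer coefficients. There is a constant $C$ with the following property. If $F^{[\ba]}$ and $G^{[\ba]}$ have a common non-zero root which is not a root of unity, then $\ba\cdot\bn=0$ for some $\bn\in\Z^k$ with $0<|\bn|\le C$.
\end{theorem}

\section{Test sequences and entropy: proof of Theorem~\ref{t:certificate}}

We add an independent copy of the digits. The sum obeys the same upper bound on entropy, while the test sequence shows that the entropy has grown linearly.

\begin{proof}[Proof of Theorem~\ref{t:certificate}]
Let $\xi'=(\xi'_0,\dots,\xi'_{n-1})$ be an independent copy of the first $n$ digits, and put
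\[
S=\sum_{l<n}\xi_l\lambda^l,\qquad T=\sum_{l<n}(\xi_l+\xi_l')\lambda^l .
\]
We have $H(T\mid\xi')=H(S)$, and the $\xi_i'$ are independent. In terms of mutual information, this gives
\begin{equation}\label{eq:info}
H(T)-H(S)=I(T;\xi')\ge\sum_{i<n}I(T;\xi_i').
\end{equation}

Choose $m$ with $\sigma(y)=1-|\varphi(y_m)|^2$. For $0\le i<n$ put
\[
Z_i=e\Big(\sum_{l<n}(\xi_l+\xi_l')\,y_{m+i-l}\Big).
\]
This variable is a function of $T$. Indeed, if $Q\in\Z[x]$ vanishes at $\lambda$, then $P$ divides $Q$ by Gauss's lemma, so all the coefficients of $Qy$ are integers.

By independence,
\[
\E(Z_i\mid\xi_i')=K_i\,e(\xi_i'y_m),
\]
where $K_i$ is a constant. It is a product of numbers $\varphi(y_r)$ in which each index $r$ occurs at most twice. Hence $|K_i|\ge W(y)^2$, and
\[
\E\big|\E(Z_i\mid\xi_i')-\E Z_i\big|^2=|K_i|^2\big(1-|\varphi(y_m)|^2\big)\ge W(y)^4\sigma(y).
\]
Since $Z_i$ is a function of $T$ of modulus one, Pinsker's inequality bounds the left-hand side by $2I(T;\xi_i')$. Now \eqref{eq:info} and Lemma~\ref{l:count} give
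\[
H(S)+\tfrac n2W(y)^4\sigma(y)\le H(T)\le n\log M(\lambda)+O(\log n).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Passing to a limit polynomial}\label{s:families}

Here we prove the compactness statement needed for Step 2.

\begin{lemma}\label{l:family}
Every sequence of non-reciprocal algebraic numbers of bounded Mahler measure has a subsequence which is a family.
\end{lemma}

The starting point is that $P^*/P$ has modulus one on the unit circle, as in the work of Salem~\cite{Sa} and Smyth~\cite{S1}. We combine it with a determinant argument of the kind used by Salem and by Cantor~\cite{C} to prove that a power series with integer coefficients is rational. In place of an interval of exponents we use a set adapted to $P$.

\subsection{Choosing the exponents}

\begin{lemma}\label{l:folner}
For every $\eps>0$ there is $N$ with the following property. If $w$ is a measure on $\Z$ of total mass $2$, then there are finite sets $\Omega,\Omega'\subset\Z$ such that
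\[
1\le|\Omega|\le N,\qquad|\Omega'|\le\tfrac32|\Omega|,\qquad w(n-\Omega)\le\eps\ \text{ for all }n\notin\Omega'.
\]
\end{lemma}

\begin{proof}
Let $A\subset\Z$ be finite and non-empty; initially $A=\{0\}$. The $t$-fold sumset $tA$ has at most $(t+1)^{|A|}$ elements. So there is $t\ge1$, bounded in terms of $|A|$, with $|(t+1)A|\le\frac32|tA|$. Put $\Omega=tA$ and $\Omega'=\Omega+A$.

Suppose that some $n\notin\Omega'$ has $w(n-\Omega)>\eps$. The set $n-\Omega$ is disjoint from $A$, so adding it to $A$ increases $w(A)$ by more than $\eps$. We do this and start again. The process stops after at most $2/\eps$ steps. At each step the new value of $|A|$ is bounded in terms of the old one.
\end{proof}

\subsection{A short relation}

\begin{lemma}\label{l:relation}
For every $B\ge1$ there is $L$ with the following property. If $P$ is the minimal polynomial of a non-reciprocal number of Mahler measure at most $B$, then $QP^*=AP$ for some non-zero $Q,A\in\Z[x^{\pm1}]$ of length at most $L$.
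\end{lemma}

\begin{proof}
Write $P=a\prod(x-\alpha)$ and put
\[
O(x)=a\prod_{|\alpha|>1}(x-\alpha)\prod_{|\alpha|<1}(1-\alpha x).
\]
This real polynomial has no zero in the closed unit disc. It satisfies $|O(0)|=M(P)\le B$, and $|O|=|P|=|P^*|$ on the unit circle. For $f\in\Z[x^{\pm1}]$, the Fourier series of $f/O$ is its Laurent series at $0$. Its lowest term is therefore the lowest term of $f$ divided by $O(0)$.

Let $\Lambda\subset\Z[x^{\pm1}]$ be a finitely generated subgroup of rank $r$. By Hermite normal form, $\Lambda$ has a basis whose lowest exponents $n_1,\dots,n_r$ are distinct. The matrix of the coefficients, at $n_1,\dots,n_r$, of the basis elements divided by $O$ is triangular. Its diagonal entries have modulus at least $1/B$. Consequently, if $f_1,\dots,f_r$ generate a subgroup of finite index $J$ in $\Lambda$, then
\begin{equation}\label{eq:pivot}
\Big|\det\big((f_m/O)_{n_l}\big)_{l,m\le r}\Big|\ge J\,B^{-r}.
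\end{equation}

Put $w(n)=(P/O)_n^2+(P^*/O)_n^2$. By Parseval's identity, $w$ has total mass $2$. Apply Lemma~\ref{l:folner} with $\eps=(4B^2)^{-4}$, and consider the $r=2|\Omega|$ Laurent polynomials
\begin{equation}\label{eq:list}
x^iP,\quad x^iP^*\qquad(i\in\Omega).
\end{equation}
Suppose that they are linearly independent, and apply \eqref{eq:pivot} to them with $J=1$. The $l$-th row of the matrix has squared norm $w(n_l-\Omega)$. This is always at most $2$, and it is at most $\eps$ for at least $r-|\Omega'|\ge r/4$ rows. Hadamard's inequality gives
\[
B^{-2r}\le2^r\eps^{r/4}=2^{-r}B^{-2r},
\]
a contradiction.

So the polynomials \eqref{eq:list} are dependent. Choose a minimal dependent subfamily $f_0,\dots,f_s$, and a relation $\sum c_if_i=0$ with coprime integers $c_i$. In the group which the subfamily generates, the $f_m$ with $m\ne i$ generate a subgroup of index $|c_i|$. Each $f_m/O$ has $\ell^2$ norm one. Thus \eqref{eq:pivot} and Hadamard's inequality, now applied to the columns, give $|c_i|\le B^s\le B^{2N}$.

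The relation has the form $QP^*=AP$. The polynomials $Q$ and $A$ are not both zero, so neither is zero.
\end{proof}

\subsection{Proof of Lemma~\ref{l:family}}

\begin{proof}
Let $P_j$ be the minimal polynomials, and let $Q_jP_j^*=A_jP_j$ be given by Lemma~\ref{l:relation}. Along a subsequence, the lists of non-zero coefficients of $Q_j$ and $A_j$ do not depend on $j$. Introducing one variable for each term, we can write
\[
Q_j=\widetilde Q^{[\ba_j]},\qquad A_j=\widetilde A^{[\ba_j]},
\]
with $\widetilde Q$ and $\widetilde A$ fixed. Among all such representations, along all subsequences, choose one with the least number $k$ of variables. Then $(\ba_j)$ is generic. Otherwise infinitely many $\ba_j$ would lie in a fixed sublattice of rank $k-1$, and writing them in a basis of it would remove a variable. This reduction is the one used in~\cite{S2}.

Divide $\widetilde Q$ and $\widetilde A$ by their greatest common divisor, obtaining coprime $F$ and $G$. The specialisations of the divisor are non-zero, so $F^{[\ba_j]}P_j^*=G^{[\ba_j]}P_j$. Since $P_j$ and $P_j^*$ are coprime,
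\[
F^{[\ba_j]}=C_jP_j,\qquad G^{[\ba_j]}=C_jP_j^*,\qquad 0\ne C_j\in\Z[x^{\pm1}].
\]
For large $j$, specialisation merges no two terms of $F$ or of $G$. The coefficients of $F$ and $G$ together have no common factor, so $C_j$ is primitive. By Theorem~\ref{t:BZ}, for large $j$ all its non-zero roots are roots of unity. Hence $C_j$ has the required form.

Finally, $FF^*-GG^*$ vanishes under all these specialisations, so it is zero by genericity. Thus $F$ divides $G^*$, that is, $F^*$ divides $G$. Since $F$ is coprime to $G$, it is coprime to $F^*$.
\end{proof}

\section{Constructing the test sequences}\label{s:construct}

In this section and the next, $(\lambda_j)$ is a family with limit polynomial $F$ in $k$ variables and exponents $\ba_j$.

\subsection{A rapidly decaying sequence}

The following device is used by Lind, Schmidt and Verbitskiy~\cite{LSV} to construct summable homoclinic points. Put $m=2k+2$. Define a function on the torus by
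\[
v=(F^*)^{m+2}/F\quad\text{where }F\ne0,\qquad v=0\quad\text{where }F=0 .
\]

\begin{lemma}\label{l:v}
\begin{enumerate}
\item The Fourier coefficients $v_\bn$ are real and $|v_\bn|=O((1+|\bn|)^{-m})$. In particular, they are summable.
\item For every $R\in\Z[\bx^{\pm1}]$, the sequence $(Rv)^{[\ba_j]}$ is a test sequence for $\lambda_j$.
\item If $Q\in\Z[\bx^{\pm1}]$ and every coefficient of $Qv$ is at distance less than $1/\|F\|_1$ from $\Z$, then $F$ divides $Q$. In particular, some $v_\bn$ is not an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the torus $F^*=\overline F$. Where $F\ne0$, a derivative of $v$ of order $r$ is therefore $O(|F|^{m+1-r})$. Also $|F|$ is at most a constant times the distance to its zero set. It follows, by induction on the order, that $v$ is of class $C^m$, with all derivatives of order at most $m$ vanishing on that set. This gives the decay. The coefficients are real because $v(\overline\bx)=\overline{v(\bx)}$.

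(2) We have $C_j^*=\pm x^sC_j$ for some integer $s$. Hence
\[
P_j\,v^{[\ba_j]}=\pm x^sP_j^*\,\big((F^*)^{[\ba_j]}\big)^{m+1}
\]
at all but finitely many points of the circle, and so everywhere by continuity. The right-hand side is in $\Z[x^{\pm1}]$.

(3) Write $Qv=U+u$, where $U\in\Z[\bx^{\pm1}]$ and $u$ is summable with $|u_\bn|<1/\|F\|_1$. The coefficients of $Fu=Q(F^*)^{m+2}-FU$ are integers of modulus less than one, so $Fu=0$. Since $F\ne0$ almost everywhere, $u=0$. Thus $F$ divides $Q(F^*)^{m+2}$, and hence $Q$. For the last assertion take $Q=1$, and recall that $F$ is not a unit.
\end{proof}

\subsection{Avoiding the zeros of $\varphi$}

\begin{lemma}\label{l:avoid}
Assume that $M(F)<2$, or that $\varphi$ has no real zero. Then there is $R\in\Z[\bx^{\pm1}]$ such that $y=Rv$ satisfies $\varphi(y_\bn)\ne0$ for all $\bn$, and $y_\bn\notin\Z$ for some $\bn$.
\end{lemma}

\begin{proof}
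If $\varphi$ has no zero, take $R=1$. So assume that $M(F)<2$. Let $\mathcal Z\subset\R/\Z$ be the finite set of zeros of $\varphi$; it does not contain $0$. Let $\Delta$ be the Newton polytope of $F$, and let $V$ be its number of vertices. By Theorem~\ref{t:vertex}, the coefficient of $F$ at each vertex is $\pm1$.

Let $t$ be a large integer, and put $\Omega=t\Delta\cap\Z^k$ and $D=t^{k+1}$. Implied constants below do not depend on $t$. We take $R=\sum_{\bi\in\Omega}R_\bi\bx^\bi$, with the $R_\bi$ independent and uniform in $\{1,\dots,D\}$. Then
\[
y_\bn=\sum_{\bi\in\Omega}R_\bi\,v_{\bn-\bi}.
\]
Call $\bn$ \emph{active} if $v_{\bn-\bi}\notin\Z$ for some $\bi\in\Omega$. If $\bn$ is not active, then $y_\bn\in\Z$ and $\varphi(y_\bn)=1$.

We claim that for every active $\bn$ there is $\bi'\in\Omega$ with
\begin{equation}\label{eq:tiny}
0<|v_{\bn-\bi'}|<1/D .
\end{equation}
Take $\bi\in\Omega$ with $v_{\bn-\bi}\notin\Z$. Write $\bi$ as a non-negative combination of the vertices of $\Delta$, with weights of sum $t$. Some vertex $\be$ has weight at least $t/V$. The coefficient of $Fv$ at $\bn-\bi+\be$ is an integer, that is,
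\[
\pm v_{\bn-\bi}+\sum_{\bs\ne\be}F_\bs\,v_{\bn-(\bi-\be+\bs)}\in\Z .
\]
Hence there is $\bs\ne\be$ in the support of $F$ such that $\bi_1=\bi-\be+\bs$ has $v_{\bn-\bi_1}\notin\Z$.

Repeat this step $q=\lfloor t/V\rfloor$ times with the same vertex $\be$. Each step replaces one unit of the weight of $\be$ by a point of $\Delta$, so the points $\bi_1,\dots,\bi_q$ all lie in $\Omega$. As $\be$ is a vertex, there is a linear form $\ell$ with $\ell(\bs-\be)\ge1$ for all $\bs\ne\be$ in the support of $F$. Thus $\ell(\bi_q-\bi)\ge q$. So one of $\bn-\bi$ and $\bn-\bi_q$ has norm at least a constant times $t$. The value of $v$ there is non-zero and is $O(t^{-m})$. This proves \eqref{eq:tiny} for large $t$.

Let $\bn$ be active, and condition on all the coefficients of $R$ except $R_{\bi'}$. By \eqref{eq:tiny}, the $D$ possible values of $y_\bn$ are distinct modulo $1$. Therefore
\begin{equation}\label{eq:prob}
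\mathbb P\big(y_\bn\bmod1\in\mathcal Z\cup\{0\}\big)\le\frac{|\mathcal Z|+1}{D}.
\end{equation}

Choose $C_0$ such that $|\bi|\le C_0t$ on $\Omega$. If $|\bn|>(C_0+1)t$, then
\[
|y_\bn|=O\big(D\,|\Omega|\,t^{-m}\big)=O(1/t),
\]
so $\varphi(y_\bn)\ne0$ for every choice of $R$. There are $O(t^k)$ other points $\bn$. By \eqref{eq:prob}, with probability $1-O(1/t)$ all the active ones among them have $y_\bn\bmod1\notin\mathcal Z\cup\{0\}$.

It remains to see that one of them is active. By Lemma~\ref{l:v} there is $\bn_0$ with $v_{\bn_0}\notin\Z$. For a vertex $\be$ and $t\ge|\bn_0|$, the point $\bn_0+t\be$ is active and has norm at most $(C_0+1)t$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:finding}}

\begin{proof}
Let $y$ be given by Lemma~\ref{l:avoid}, and put $y^{(j)}=y^{[\ba_j]}$. This is a test sequence for $\lambda_j$, by Lemma~\ref{l:v}. Since $y$ is summable and $(\ba_j)$ is generic, dominated convergence gives
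\begin{equation}\label{eq:conv}
y^{(j)}_{\ba_j\cdot\bn}\longrightarrow y_\bn\qquad\text{for every }\bn\in\Z^k .
\end{equation}
Taking $\bn$ with $y_\bn\notin\Z$, we get $\liminf\sigma(y^{(j)})>0$.

Choose $C$ with $|\varphi(s)|\ge1-C|s|$ for all real $s$, and a finite set $E\subset\Z^k$ with $\sum_{\bn\notin E}|y_\bn|\le1/(2C)$. The terms $y^{(j)}_n$ with $n\notin\ba_j\cdot E$ have absolute values of sum at most $1/(2C)$. So together they contribute a factor of at least $\frac12$ to $W(y^{(j)})$. By \eqref{eq:conv},
\[
\liminf_{j\to\infty}W(y^{(j)})\ge\frac12\prod_{\bn\in E}|\varphi(y_\bn)|>0 .\qedhere
\]
\end{proof}

\section{Limit values of the entropy: proof of Theorem~\ref{t:limit}}

\begin{proof}
Let $\Omega=\{1,\dots,t\}^k$, and let $\Omega_r$ be the set of points of $\Z^k$ within distance $r$ of $\Omega$. Let $d$ be the diameter of $\supp\nu$. Fix $r$, independently of $t$, such that
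\begin{equation}\label{eq:tail}
2d\sum_{|\bp|>r}|v_\bp|<\frac1{\|F\|_1}.
\end{equation}
Take $j$ so large that $\bi\mapsto\ba_j\cdot\bi$ is injective on $\Omega_{2r}$. Write $\ba=\ba_j$, $\lambda=\lambda_j$ and $S_n=\sum_{l<n}\xi_l\lambda^l$. For $s\in\Z$ consider the block of indices $I_s=s+\ba\cdot\Omega$ and its boundary $J_s=s+\ba\cdot(\Omega_{2r}\setminus\Omega)$. Each integer lies in exactly $t^k$ blocks. The number of blocks meeting $[0,n)$ is $n+O(1)$, and all but $O(1)$ of them have $I_s\cup J_s\subset[0,n)$. Here $j$ and $t$ are fixed and $n\to\infty$.

\emph{Upper bound.} Since $F^{[\ba]}(\lambda)=0$, the sum $\sum_{l\in I_s}\xi_l\lambda^l$ is a function of the class
\[
X_s=\sum_{\bi\in\Omega}\xi_{s+\ba\cdot\bi}\,\bx^\bi\bmod F ,
\]
which has entropy $H_t(F)$. Shearer's inequality for entropies of sums gives $t^kH(S_n)\le nH_t(F)+O(1)$. Hence
\begin{equation}\label{eq:upper}
h_\nu(\lambda_j)\le t^{-k}H_t(F).
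\end{equation}

\emph{Lower bound.} Suppose that $I_s\cup J_s\subset[0,n)$. We claim that $X_s$ is determined by $S_n$ and the digits indexed by $J_s$.

Consider two digit strings with the same value of $S_n$ which agree on $J_s$. Let $\delta=\sum_l\delta_lx^l$ be their difference, so that $|\delta_l|\le d$, and put
\[
Q=\sum_{\bi\in\Omega}\delta_{s+\ba\cdot\bi}\,\bx^\bi .
\]
The polynomial $P_j$ divides $\delta$. By Lemma~\ref{l:v}(2), the coefficients of $\delta\,v^{[\ba]}$ are integers. In particular, for every $\bn\in\Z^k$,
\begin{equation}\label{eq:integer}
\sum_\bp v_\bp\,\delta_{s+\ba\cdot(\bn-\bp)}\in\Z .
\end{equation}
If $\bn\in\Omega_r$, the terms of this sum with $|\bp|\le r$ agree with the corresponding terms of $(Qv)_\bn=\sum_\bp v_\bp Q_{\bn-\bp}$. By \eqref{eq:tail} and \eqref{eq:integer}, $(Qv)_\bn$ is at distance less than $1/\|F\|_1$ from $\Z$. If $\bn\notin\Omega_r$, then $|(Qv)_\bn|<1/\|F\|_1$ by \eqref{eq:tail} alone. Lemma~\ref{l:v}(3) shows that $F$ divides $Q$, which proves the claim.

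It follows that
\[
H\big((\xi_l)_{l\in I_s}\mid S_n\big)\le|J_s|\,H(\nu)+t^kH(\nu)-H_t(F).
\]
Now apply Shearer's inequality to the conditional entropy
\[
H(\xi_0,\dots,\xi_{n-1}\mid S_n)=nH(\nu)-H(S_n),
\]
divide by $n$, and let $n\to\infty$. We obtain
\begin{equation}\label{eq:lower}
h_\nu(\lambda_j)\ge\frac{H_t(F)}{t^k}-\frac{(t+4r)^k-t^k}{t^k}\,H(\nu)\ge\frac{H_t(F)}{t^k}-\frac Ct .
\end{equation}
For each $t$, both \eqref{eq:upper} and \eqref{eq:lower} hold for all large $j$. So $h_\nu(\lambda_j)$ converges, and its limit is $\lim_{t\to\infty}t^{-k}H_t(F)$.
\end{proof}

\section{Proofs of the uniform bounds}

\subsection{Proof of Theorem~\ref{t:gap} and Corollary~\ref{c:013}}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
If either part fails, there are non-reciprocal numbers $\lambda_j$, not necessarily distinct, with
\[
\log M(\lambda_j)-h_\nu(\lambda_j)\to0 ,
\]
and with $M(\lambda_j)\le B$ in the case of part 1. Since $h_\nu\le H(\nu)$, the Mahler measures are bounded in both cases. By Lemma~\ref{l:family} we may assume that $(\lambda_j)$ is a family, with limit polynomial $F$ say. In the case of part 1, Theorem~\ref{t:lawton} gives $M(F)\le B<2$. So Theorem~\ref{t:finding} applies in both cases. Together with Theorem~\ref{t:certificate}, it gives $\liminf(\log M(\lambda_j)-h_\nu(\lambda_j))>0$, a contradiction.
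\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:013}]
By \eqref{eq:hochman}, the dimension is at most $\frac12$ when $\log\beta\ge2H(\nu)$. For the other Pisot numbers $\log\beta$ is bounded, and $M(1/\beta)=\beta$. Theorem~\ref{t:gap} and \eqref{eq:hochman} handle those which are non-reciprocal.

Finitely many quadratic numbers remain. For each of them, the Fourier coefficients of $1/P$ decay exponentially and are not all integers. They form a test sequence with $W>0$ and $\sigma>0$, and Theorem~\ref{t:certificate} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:kpv}}

From now on $\nu$ is uniform on $\{0,1\}$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\beta=1/\lambda\le2-\eps$ be a Pisot number. Then $\lambda$ is non-reciprocal and $M(\lambda)=\beta$. Theorem~\ref{t:gap} and \eqref{eq:hochman} give
\[
\dim_H\mu_\lambda\le1-\frac{c}{\log\beta}\le1-c .
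\]
This is part 1. Part 3 follows from part 1 and fact (b) of Section~\ref{s:prelim}.

For part 2, let $y$ be a test sequence for $\lambda$ with $\sigma(y)>0$. Then $y=U/P$ with $U\in\Z[x^{\pm1}]$. We have $P(0)=\pm1$, so the Laurent series of $U/P$ at $0$ has integer coefficients. The only root of $P$ in the closed unit disc is $\lambda$, and it is simple. By the residue theorem, $y_n\equiv s\lambda^{-n}\pmod1$ for all $n$, for some real $s$. Here $s\ne0$, because $\sigma(y)>0$. Hence for every $n$
\[
\Big|\int e(s\lambda^{-n}x)\,d\mu_{\lambda,\nu}(x)\Big|=\prod_{i\le n}|\varphi(y_i)|\ge W(y).
\]
Therefore $\limsup_{t\to\infty}|\widehat\mu_\lambda(t)|\ge W(y)$. If part 2 failed along a sequence of parameters, we could extract a family with $M(F)\le2-\eps$, and contradict Theorem~\ref{t:finding}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:kpv}]
Write either polynomial as $x^nP(x)+A(x)$. For $x=e^{i\theta}$, the difference $|P|^2-|A|^2$ equals $4\sin^2\theta$ in the first case and $2-2\cos3\theta$ in the second. So $|A|\le|P|$ on the unit circle. By Rouch\'e's theorem, $x^nP+\tau A$ has exactly one root outside the unit circle for $0\le\tau<1$. Hence $x^nP+A$ has at most one.

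For large $n$ there is a real root close to the Pisot root of $P$. This root is therefore $\beta_n$, and it is a Pisot number. By Kronecker's theorem, the other irreducible factors of $x^nP+A$ are cyclotomic.

The polynomial $F=x_2P(x_1)+A(x_1)$ is irreducible. It is not a unit multiple of $F^*$, because $\deg P\ne\deg A$. So $(\beta_n)$ is a family with limit polynomial $F$ and exponents $(1,n)$. By Theorem~\ref{t:limit} and \eqref{eq:hochman}, the dimension converges. The limit is less than one by Theorem~\ref{t:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:spectrum}}

\begin{proof}
Let $\lambda_j\in(\frac12,1)$ be non-reciprocal, with $\dim_H\mu_{\lambda_j}<1$ and $\lambda_j\to\lambda$. Assume either that $\lambda\in(\frac12,1)$, or that $\dim_H\mu_{\lambda_j}$ converges to a number $\delta<1$. By fact (b), $\lambda\in(\frac12,1)$ in the second case too. By \eqref{eq:hochman},
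\[
\limsup_{j\to\infty}h_\nu(\lambda_j)\le\log(1/\lambda)<\log2 .
\]
By fact (a), the Mahler measures are bounded. So we may assume that $(\lambda_j)$ is a family, with limit polynomial $F$.

Along a further subsequence, $F^{[\ba_j]}$ is a power of $x$ times $\sum_lc_lx^{n_{j,l}}$, where the non-zero integers $c_l$ are fixed and $0=n_{j,0}<n_{j,1}<\cdots$. We may also assume that each $n_{j,l}$ is either independent of $j$ or tends to infinity. Let $j\to\infty$ in the equation $F^{[\ba_j]}(\lambda_j)=0$. Since $\lambda<1$, only the terms with constant exponents survive. They form a non-zero integer polynomial which vanishes at $\lambda$. This proves part 2.

In the second case, Theorem~\ref{t:limit} and \eqref{eq:hochman} give
\[
\delta=\frac{h_\nu(F)}{\log(1/\lambda)}.
\]
There are only countably many integer Laurent polynomials $F$ and algebraic numbers $\lambda$. This proves part 1.
\end{proof}

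\end{document}
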